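\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=3.0cm,bottom=3.0cm,left=2.2cm,right=2.2cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\UB}{\mathrm{UB}}
\DeclareMathOperator{\blkdiag}{blkdiag}

\begin{document}
\title[Optimal bounds for preconditioned multiple saddle-point matrices]{Optimal eigenvalue bounds for block diagonally preconditioned multiple saddle-point matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how well a symmetric, block tridiagonal multiple saddle-point matrix with $N+1$ diagonal blocks can be preconditioned by a positive definite block diagonal matrix. The eigenvalue bounds of [Bergamaschi, Mart\'inez, Pearson \& Potschka, Linear Algebra Appl.\ (2026)] for the Schur complement preconditioner correspond to a condition number of about $4N/\pi$. We construct a block diagonal preconditioner with condition number at most $\csc\frac{\pi}{2N+2}$ for even $N$ and $\cot\frac{\pi}{2N+2}$ for odd $N$, about half as much, and prove that no block diagonal preconditioner can guarantee less. Up to an arbitrarily small error, this bound can be met for every nonsingular matrix of the given form. It extends to blocks coupled along a tree of diameter $N$, whereas a cycle rules out any bound. We also extend the known intervals to approximated Schur complements, with all four endpoints attained.
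\end{abstract}
\maketitle

\section{Introduction}
We study block diagonal preconditioners for linear systems with the multiple saddle-point matrix
\begin{equation}\label{A}
\cA=\begin{bmatrix}
A_0 & B_1^\top & & \\
B_1 & -A_1 & \ddots & \\
 & \ddots & \ddots & B_N^\top\\
 & & B_N & (-1)^NA_N
\end{bmatrix},\qquad N\ge1 .
\end{equation}
The matrices $A_k\in\R^{n_k\times n_k}$ are symmetric positive semi-definite, and $B_k\in\R^{n_k\times n_{k-1}}$. No condition is placed on the ranks or on the sizes $n_k\ge1$. A \emph{block diagonal preconditioner} is a symmetric positive definite (SPD) matrix $\cP=\blkdiag(P_0,\dots,P_N)$ with the same partition. The condition number $\kappa(\cP^{-1}\cA)$ is the ratio of the largest to the smallest modulus of an eigenvalue of $\cP^{-1}\cA$.

The standard choice is
\[
\cP_D=\blkdiag(S_0,\dots,S_N),\qquad S_0=A_0,\quad S_k=A_k+B_kS_{k-1}^{-1}B_k^\top ,
\]
which requires the Schur complements $S_k$ to be SPD. Sogn and Zulehner \cite{SZ} proved the sharp estimate
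\begin{equation}\label{SZ}
\kappa(\cP_D^{-1}\cA)\le\cos\tfrac{\pi}{2N+3}\big/\sin\tfrac{\pi}{4N+6}\sim 4N/\pi .
\end{equation}
Separate intervals for the negative and positive eigenvalues were found in \cite{BG} for $N=2$ and in \cite{PP} for $N=3$. For all $N$, and $B_k$ of full row rank, Bergamaschi, Mart\'inez, Pearson and Potschka \cite[Thms.~1--3]{BMPP} showed that the eigenvalues of $\cP_D^{-1}\cA$ lie in
\begin{equation}\label{old}
\Big[-2\cos\tfrac{\pi}{2N+1},\,-2\sin\tfrac{\pi}{4N_o+6}\Big]\cup\Big[2\sin\tfrac{\pi}{4N_e+6},\,2\cos\tfrac{\pi}{2N+3}\Big],
\end{equation}
where $N_o$ and $N_e$ are the odd and the even member of $\{N-1,N\}$. Their analysis was carried over to inexact Schur complements for all $N$ by Bergamaschi, Mart\'inez and Pilotto \cite{BMP}, and to arrow-shaped matrices in \cite{BB}. For $N=1$ it is known that $\cP_D$ is not the best choice: its blocks can be rescaled \cite[Prop.~2]{PKV}, and one can interpolate between the preconditioners given by the two elimination orders \cite{Zul}.

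In this work we find the best bound over \emph{all} block diagonal preconditioners, for every $N$. Put
\begin{equation}\label{kappaN}
\theta=\frac{\pi}{2N+2},\qquad a=2\sin\theta,\qquad
b=\begin{cases}2,&N\text{ even},\\ 2\cos\theta,&N\text{ odd},\end{cases}\qquad
\kappa_N=\frac ba\sim\frac{2N}{\pi}.
\end{equation}
We construct a preconditioner for which \eqref{old} is replaced by $[-b,-a]\cup[a,b]$, and our main result (Theorem~\ref{main}) is that
\[
\max_{\cA}\ \inf_{\cP}\ \kappa(\cP^{-1}\cA)=\kappa_N ,
\]
where $\cA$ ranges over all nonsingular matrices \eqref{A}. On the way we extend \eqref{old} to approximated Schur complements with attained endpoints. We also show that halving the last block of $\cP_D$ is, in the worst case, the best way to weight its blocks.

Section~\ref{sec:char} characterizes the eigenvalues that can occur with a block diagonal preconditioner of given quality, and applies this to exact and inexact Schur complements. In Section~\ref{sec:two} we define the new preconditioner and bound its eigenvalues. Section~\ref{sec:opt} contains the matching lower bound and the proof of the main result. Other coupling patterns are treated in Section~\ref{sec:graph}, and Section~\ref{sec:conc} concludes.

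\section{Characterization of the attainable eigenvalues}\label{sec:char}

\noindent\textbf{Notation.} We write $\sigma(\cdot)$ for the spectrum, $\|\cdot\|$ for the Euclidean and spectral norms, and $X\preceq Y$ if $Y-X$ is positive semi-definite. The \emph{pivots} of a symmetric block tridiagonal matrix are the diagonal blocks produced by block Gaussian elimination. The matrix is congruent to their direct sum. The \emph{four endpoints}
\[
\mu_-^{\LB}\le\mu_-^{\UB}<0<\mu_+^{\LB}\le\mu_+^{\UB}
\]
of a compact subset of $\R\setminus\{0\}$ are its extreme negative and its extreme positive elements.

\medskip
The matrix $\cP^{-1}\cA$ is similar to $\cQ=\cP^{-1/2}\cA\cP^{-1/2}$, which has the form \eqref{A} with $A_k$ and $B_k$ replaced by
\[
E_k=P_k^{-1/2}A_kP_k^{-1/2},\qquad R_k=P_k^{-1/2}B_kP_{k-1}^{-1/2}.
\]
We set $R_0=0$. The quality of $\cP$ will be described by the joint range of two Rayleigh quotients.

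\begin{Definition}
Let $W_0,\dots,W_N$ be nonempty compact convex subsets of $[0,\infty)^2\setminus\{(0,0)\}$, with $W_0\subset\R\times\{0\}$. The pair $(\cA,\cP)$ is \emph{admissible} if
\[
(x^\top E_kx,\ x^\top R_kR_k^\top x)\in W_k\qquad\text{for all $k$ and all unit vectors }x\in\R^{n_k}.
\]
We denote by $\Sigma$ the union of $\sigma(\cP^{-1}\cA)$ over all admissible pairs, of all block sizes.
\end{Definition}

For $\bw=((e_0,g_0),\dots,(e_N,g_N))\in W:=W_0\times\dots\times W_N$, let $J_k(\bw)$ be the symmetric tridiagonal matrix with diagonal $e_0,-e_1,\dots,(-1)^ke_k$ and off-diagonal $\sqrt{g_1},\dots,\sqrt{g_k}$. Its characteristic polynomial $U_{k+1}(\lambda,\bw)$ satisfies
\begin{equation}\label{U}
U_0=1,\qquad U_1=\lambda-e_0,\qquad U_{k+1}=(\lambda-(-1)^ke_k)U_k-g_kU_{k-1}.
\end{equation}
We also define $Z_0(\lambda)=\{\lambda-e:(e,0)\in W_0\}$ and, as long as $0\notin Z_{k-1}(\lambda)$,
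\begin{equation}\label{Z}
Z_k(\lambda)=\{\lambda-(-1)^ke-g/z:\ (e,g)\in W_k,\ z\in Z_{k-1}(\lambda)\},\qquad k\le N.
\end{equation}

\begin{Theorem}\label{char}
For $\lambda\in\R$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\lambda\in\Sigma$;
\item[(ii)] $\lambda\in\sigma(J_k(\bw))$ for some $k\le N$ and $\bw\in W$;
\item[(iii)] $0\in Z_k(\lambda)$ for some $k\le N$.
\end{enumerate}
Moreover $0\notin\Sigma$, and each of the four endpoints of $\Sigma$ is an eigenvalue of some $J_k(\bw)$ in which every $(e_j,g_j)$ is an extreme point of $W_j$.
\end{Theorem}

The implication (i)$\Rightarrow$(ii) is proved as in \cite[Thm.~1]{BMPP} and \cite[Thm.~1]{BMP}, where the $W_k$ are a segment and rectangles, respectively. The affine dependence on the parameters is also used in \cite{BMP}.

\begin{proof}
If $U_1,\dots,U_k$ do not vanish at $\lambda$ for any $\bw$, then by \eqref{U} the set $Z_k(\lambda)$ is the range of $U_{k+1}/U_k$ over $W$, and hence a compact interval. Induction on $k$ gives (ii)$\Leftrightarrow$(iii).

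Suppose that (iii) fails, and let $(\cA,\cP)$ be admissible. The pivots of $\lambda I-\cQ$ are
\[
D_0=\lambda I-E_0,\qquad D_k=\lambda I-(-1)^kE_k-R_kD_{k-1}^{-1}R_k^\top .
\]
Clearly $\sigma(D_0)\subset Z_0(\lambda)$. If $\sigma(D_{k-1})\subset Z_{k-1}(\lambda)$ and $\|x\|=1$, then $x^\top R_kD_{k-1}^{-1}R_k^\top x=\|R_k^\top x\|^2/z$ for some $z\in Z_{k-1}(\lambda)$, so that $x^\top D_kx\in Z_k(\lambda)$. Thus all pivots are nonsingular, and (i) fails.

If (ii) holds, take $\cP=I$ and $\cA=J_k(\bw)\oplus J_N(\bw)$, placing the $j$th coordinate of each summand in block $j$. Then $E_j=e_jI$ and $R_jR_j^\top=g_jI$. The pair is therefore admissible, and (i) holds.

By \eqref{U}, $U_{k+1}(0,\bw)=(-1)^{k+1}s_kU_k(0,\bw)$, where $s_0=e_0>0$ and $s_k=e_k+g_k/s_{k-1}>0$. Hence $U_k(0,\bw)$ is nonzero, with a sign independent of $\bw$. So the compact set $\Sigma$ avoids $0$, and it has elements of both signs because $U_2(0,\bw)<0$.

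Finally, let $U_k(\lambda,\bw)=0$. As $U_k$ is affine in each pair $(e_j,g_j)$, this value is a convex combination of values at tuples of extreme points. Two such tuples therefore satisfy $U_k(\lambda,\bw')\le0\le U_k(\lambda,\bw'')$. These two polynomials have equal signs at $0$, at $+\infty$ and at $-\infty$. Their product thus has a zero in the closed interval between $0$ and $\lambda$, one in $[\lambda,\infty)$, and one in $(-\infty,\lambda]$. These zeros belong to $\Sigma$, so if $\lambda$ is one of the four endpoints, one of them equals $\lambda$.
\end{proof}

\subsection{Exact and inexact Schur complements}
For positive weights $\tau=(\tau_0,\dots,\tau_N)$ and $0\le i\le j\le N$, let $M_{ij}(\tau)$ be the symmetric tridiagonal matrix of order $j-i+1$ with diagonal $(-1)^i\tau_i,0,\dots,0$ and off-diagonal $\sqrt{\tau_i\tau_{i+1}},\dots,\sqrt{\tau_{j-1}\tau_j}$. We denote by $\mu_\pm^{\LB}(\tau)$ and $\mu_\pm^{\UB}(\tau)$ the four endpoints of $\bigcup_{i\le j}\sigma(M_{ij}(\tau))$, and put $\cP(\tau)=\blkdiag(S_0/\tau_0,\dots,S_N/\tau_N)$.

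\begin{Corollary}\label{inexact}
Let $S_0,\dots,S_N$ be SPD, and let $\alpha_kP_k\preceq S_k\preceq\beta_kP_k$ with $0<\alpha_k\le\beta_k$. Then
\[
\sigma(\cP^{-1}\cA)\subset[\mu_-^{\LB}(\beta),\mu_-^{\UB}(\alpha)]\cup[\mu_+^{\LB}(\alpha),\mu_+^{\UB}(\beta)],
\]
and each endpoint is attained by some pair $(\cA,\cP)$ satisfying these hypotheses.
\end{Corollary}

\begin{proof}
By induction on $k$, the equality $\cP=\cP(\tau)$ is equivalent to $E_0=\tau_0I$ and $E_k+R_kR_k^\top/\tau_{k-1}=\tau_kI$ for $k\ge1$. This is admissibility for $W_0=\{(\tau_0,0)\}$ and the segments $W_k$ joining $(\tau_k,0)$ to $(0,\tau_{k-1}\tau_k)$. At extreme points, $J_k(\bw)$ is a direct sum of matrices $M_{ij}(\tau)$, and each of these occurs. Theorem~\ref{char} now gives the statement for $\alpha=\beta=\tau$.

For the general case we use Ostrowski's theorem \cite[Thm.~4.5.9]{HJ}: for $H$ symmetric and $X$ nonsingular, each ordered eigenvalue of $X^\top HX$ is the corresponding one of $H$ times a factor between the extreme eigenvalues of $X^\top X$. If $\cP'\preceq\cP''$, the choice $X=(\cP')^{1/2}(\cP'')^{-1/2}$ shows that passing from $\cP'$ to $\cP''$ multiplies each eigenvalue by a factor in $(0,1]$. It remains to note that $\cP(\beta)\preceq\cP\preceq\cP(\alpha)$, and that $\cP(\alpha)$ and $\cP(\beta)$ satisfy the hypotheses.
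\end{proof}

For $\alpha_k=\beta_k=1$ the eigenvalues of the $M_{ij}$ are those listed in \cite[Thm.~3]{BMPP}, and we recover \eqref{old} without conditions on the $B_k$.

\begin{Remark}
In \cite[Sec.~4]{BMPP} and \cite{BMP}, the block $P_k$ approximates $\widetilde S_k=A_k+B_kP_{k-1}^{-1}B_k^\top$, with $\widetilde S_0=A_0$. The hypothesis $\alpha_kP_k\preceq\widetilde S_k\preceq\beta_kP_k$ is admissibility for $W_0=[\alpha_0,\beta_0]\times\{0\}$ and $W_k=\{e,g\ge0:\alpha_k\le e+g\le\beta_k\}$. In interval arithmetic, \eqref{Z} becomes
\[
Z_k=\lambda-[\alpha_k,\beta_k]\cdot\operatorname{conv}\big(\{(-1)^k\}\cup 1/Z_{k-1}\big).
\]
Theorem~\ref{char} thus decides in $O(N)$ operations whether $\lambda$ can be an eigenvalue. The resulting set is exact and never contains $0$. In comparison, the enclosure of \cite[Thm.~4]{BMPP} assumes that certain perturbed diagonal blocks are semi-definite, and it may contain $0$.
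\end{Remark}

A single weight already improves on \eqref{SZ}. We will use the sequence
\begin{equation}\label{v}
v_k(\omega)=\cos\big((k+\tfrac12)\omega\big),\qquad\text{for which}\quad v_{-1}=v_0,\quad v_{k-1}+v_{k+1}=2\cos(\omega)\,v_k .
\end{equation}

\begin{Corollary}\label{half}
Let $S_0,\dots,S_N$ be SPD and $\cP_H=\blkdiag(S_0,\dots,S_{N-1},\frac12S_N)$. Every eigenvalue of $\cP_H^{-1}\cA$ satisfies $2\sin\frac{\pi}{4N+2}\le|\lambda|\le2$.
\end{Corollary}

\begin{proof}
We apply Corollary~\ref{inexact} with $\alpha=\beta=(1,\dots,1,2)$. The signs of the off-diagonal entries do not affect the spectrum, so we may take all entries of $(-1)^iM_{ij}$ to be nonnegative.

If $j<N$, this matrix has order $r\le N$. By \eqref{v}, $(v_0,\dots,v_{r-1})$ is an eigenvector for $2\cos\omega$ when $v_r=0$, which holds for $\omega=(2s-1)\pi/(2r+1)$, $s=1,\dots,r$.

If $j=N$, let $r=N-i$. For $r=0$ the eigenvalue is $2$. For $r\ge1$ the matrix is diagonally similar to the one with last row $(0,\dots,0,2,0)$ and all other nonzero entries equal to $1$. Now $(v_0,\dots,v_r)$ is an eigenvector when $v_{r+1}=v_{r-1}$, which holds for $\omega=2s\pi/(2r+1)$, $s=0,\dots,r$.

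In both cases we have found all eigenvalues, and $|\omega-\frac\pi2|\ge\frac{\pi}{4r+2}\ge\frac{\pi}{4N+2}$.
\end{proof}

\section{Bounds for a two-sided Schur complement preconditioner}\label{sec:two}

We now eliminate from both ends towards the middle, as in a twisted factorization \cite{Meu}. The backward Schur complements are
\[
T_N=A_N,\qquad T_k=A_k+B_{k+1}^\top T_{k+1}^{-1}B_{k+1}.
\]

\begin{Definition}\label{Pstar}
\emph{(i)} Let $N=2m$ and $S_c=A_m+B_mS_{m-1}^{-1}B_m^\top+B_{m+1}^\top T_{m+1}^{-1}B_{m+1}$. Provided that its blocks are SPD, we set
\[
\cP_*=\blkdiag\big(S_0,\dots,S_{m-1},\tfrac12S_c,T_{m+1},\dots,T_N\big).
\]
\emph{(ii)} Let $N=2m+1$, and let $S_0,\dots,S_m,T_{m+1},\dots,T_N$ be SPD. With
\[
C=T_{m+1}^{-1/2}B_{m+1}S_m^{-1/2},\qquad F=\big(\tfrac12(I+C^\top C)\big)^{1/2},\qquad G=\big(\tfrac12(I+CC^\top)\big)^{1/2},
\]
we set
\begin{align*}
\cP_*={}&\blkdiag\big(S_0,\dots,S_{m-1},\ S_m^{1/2}FS_m^{1/2},\ T_{m+1}^{1/2}GT_{m+1}^{1/2},\ T_{m+2},\dots,T_N\big)\\
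&+\tfrac12\blkdiag(0,A_1,\dots,A_{N-1},0).
\end{align*}
\end{Definition}

The preconditioner is defined, for instance, if all $A_k$ are SPD, or if $A_0$ and $A_N$ are SPD and all $B_k$ are invertible. For $N=1$ it is a multiple of the geometric mean of the forward and backward Schur complement preconditioners, which is the interpolation idea of \cite{Zul}. For $N=2$ it differs from the reverse preconditioner considered in \cite{BB} by the factor $\frac12$.

The odd case needs a lemma on the pivots of one half of the matrix. Its proof shows the purpose of the terms $\frac12A_k$.

\begin{Lemma}\label{arm}
Let $N=2m+1$, let $\theta,a,b$ be as in \eqref{kappaN}, and let $S_0,\dots,S_m$ be SPD. Let $\bar\cA$ be the principal submatrix of $\cA$ on the blocks $0,\dots,m$, and let $\bar\cP$ be block diagonal with $\bar P_0=S_0$ and $\bar P_k=S_k+\frac12A_k$ for $1\le k\le m$. Fix $\varepsilon=\pm1$ and put $\varepsilon_k=(-1)^k\varepsilon$.
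\begin{enumerate}
\item[(i)] The pivots $X_k$ of $b\bar\cP-\varepsilon\bar\cA$ are SPD, and $X_m\succeq\tan(\frac\pi4-\varepsilon\frac\theta2)\,S_m$.
\item[(ii)] The pivots of $\bar\cA-\varepsilon a\bar\cP$ are $(-1)^kY_k$, where $Y_k$ is SPD for $k<m$, and
\[
Y_m\succeq-\tan(\theta/2)\,S_m\quad\text{if }\varepsilon_m=1,\qquad Y_m\preceq\cot(\theta/2)\,S_m\quad\text{if }\varepsilon_m=-1 .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Note that $(m+1)\theta=\pi/4$. Write $H_k=B_kS_{k-1}^{-1}B_k^\top$, so that $S_k=A_k+H_k$. The inductive steps below occur only for $m\ge1$. In that case $\theta\le\pi/8$ and $a<1<b$, which gives
\begin{equation}\label{three}
1-\frac b2\le\frac1{1+b},\qquad 1-\frac a2\ge\frac1{1+a},\qquad 1+\frac a2\le\frac1{1-a}.
\end{equation}

(i) The recurrence $x_0=b-\varepsilon$, $x_k=b-1/x_{k-1}$ has the solution
\[
x_k=\frac{\cos((k+\frac32)\theta)}{\cos((k+\frac12)\theta)}\quad(\varepsilon=1),\qquad
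x_k=\frac{\sin((k+\frac32)\theta)}{\sin((k+\frac12)\theta)}\quad(\varepsilon=-1).
\]
Hence $0<x_k\le1+b$ for $k\le m$, and $x_m=\tan(\frac\pi4-\varepsilon\frac\theta2)$. We claim that $X_k\succeq x_kS_k$. Equality holds for $k=0$. For $k\ge1$, the inductive hypothesis and \eqref{three} yield
\[
X_k=b\bar P_k-\varepsilon_kA_k-B_kX_{k-1}^{-1}B_k^\top
\succeq bS_k-\Big(1-\frac b2\Big)A_k-\frac{H_k}{x_{k-1}}\succeq\Big(b-\frac1{x_{k-1}}\Big)S_k .
\]

(ii) Here $Y_0=(1-\varepsilon a)S_0$ and $Y_k=A_k+B_kY_{k-1}^{-1}B_k^\top-\varepsilon_ka\bar P_k$. Define
\[
\varphi_k=\frac\pi4-\Big(k+\frac12\Big)\theta,\qquad
\ell_k=\frac{\sin\varphi_{k+1}}{\cos\varphi_k},\qquad u_k=\frac{\cos\varphi_{k+1}}{\sin\varphi_k}.
\]
Then $\ell_{-1}=u_{-1}=1$, and the addition formulas give
\[
\ell_k=\frac1{u_{k-1}}-a,\qquad u_k=\frac1{\ell_{k-1}}+a,\qquad 0\le k\le m.
\]
Since $\varphi_m=\theta/2=-\varphi_{m+1}$, we have $\ell_k>0$ for $k<m$, $\ell_m=-\tan(\theta/2)$ and $u_m=\cot(\theta/2)$. The recurrence then shows that $\ell_k\le1-a$ and $u_k\ge1+a$ for $0\le k\le m$.

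We claim that $Y_k\succeq\ell_kS_k$ if $\varepsilon_k=1$, and that $0\prec Y_k\preceq u_kS_k$ if $\varepsilon_k=-1$. This is clear for $k=0$. If $k\ge1$ and $\varepsilon_k=1$, then $0\prec Y_{k-1}\preceq u_{k-1}S_{k-1}$, and by \eqref{three}
\[
Y_k\succeq\Big(1-\frac a2\Big)A_k+\frac{H_k}{u_{k-1}}-aS_k\succeq\Big(\frac1{u_{k-1}}-a\Big)S_k=\ell_kS_k .
\]
If $\varepsilon_k=-1$, then $Y_{k-1}\succeq\ell_{k-1}S_{k-1}\succ0$, and again by \eqref{three}
\[
0\prec a\bar P_k\preceq Y_k\preceq\Big(1+\frac a2\Big)A_k+\frac{H_k}{\ell_{k-1}}+aS_k\preceq\Big(\frac1{\ell_{k-1}}+a\Big)S_k=u_kS_k .\qedhere
\]
\end{proof}

\begin{Theorem}\label{upper}
Whenever $\cP_*$ is defined, $\sigma(\cP_*^{-1}\cA)\subset[-b,-a]\cup[a,b]$, with $a$ and $b$ as in \eqref{kappaN}.
\end{Theorem}

\begin{proof}
Let $N=2m$. For each $k<m$ merge the blocks $k$ and $N-k$, which carry the same sign. The result is a matrix of the form \eqref{A} with $m+1$ diagonal blocks. Its Schur complements are $\blkdiag(S_k,T_{N-k})$ for $k<m$, followed by $S_c$. The statement is then Corollary~\ref{half}, because $4m+2=2N+2$.

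Let $N=2m+1$. Reversing the order of the blocks of $-\cA$ gives another matrix $\cA'$ of the form \eqref{A}, whose preconditioner is $\cP_*$ in reverse order. It therefore suffices to exclude eigenvalues in $(b,\infty)$ and in $[0,a)$.

In $b\cP_*-\cA$ and in $\cA-a\cP_*$ we eliminate the blocks $0,\dots,m-1$ and $N,\dots,m+2$. We scale the remainder on both sides by $\blkdiag(S_m,T_{m+1})^{-1/2}$ and call it the central matrix. Lemma~\ref{arm} applies to the first half with $\varepsilon=1$, and to the second half, through $\cA'$, with $\varepsilon=-1$. After scaling, the two central blocks of $\cP_*$ differ from those in the lemma by $F-I$ and $G-I$. For $c\ge0$ put $h=\sqrt{(1+c^2)/2}-1$, so that
\begin{equation}\label{h}
c^2=1+4h+2h^2,\qquad h>-\tfrac12 .
\end{equation}

\emph{No eigenvalue exceeds $b$.} The eliminated pivots of $b\cP_*-\cA$ are SPD. With $t=\tan(\frac\pi4-\frac\theta2)$, the central matrix is bounded below by
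\[
\begin{bmatrix}tI+b(F-I)&-C^\top\\-C&t^{-1}I+b(G-I)\end{bmatrix}.
\]
The singular value decomposition of $C$ splits this matrix into blocks
\[
K(c)=\begin{bmatrix}t+bh&-c\\-c&t^{-1}+bh\end{bmatrix}
\]
and, if $C$ is not square, copies of a diagonal entry of $K(0)$. Since $t+t^{-1}=4/b$ and $2\le b^2\le4$, we obtain from \eqref{h} that
\[
\det K(c)=(b^2-2)h^2\ge0,\qquad \operatorname{tr}K(c)>4/b-b\ge0 .
\]
Hence $K(c)\succeq0$ for all $c\ge0$, and $b\cP_*-\cA\succeq0$.

\emph{No eigenvalue lies in $[0,a)$.} The eliminated pivot of $\cA-a\cP_*$ in block $k$ is definite with sign $(-1)^k$. Suppose that $m$ is even; for odd $m$, exchange the two central blocks in what follows. With $s=\tan(\theta/2)$, the central matrix is bounded below by
\[
\begin{bmatrix}-sI-a(F-I)&C^\top\\C&-s^{-1}I-a(G-I)\end{bmatrix}.
\]
As before, this splits into blocks
\[
L(c)=\begin{bmatrix}-s-ah&c\\c&-s^{-1}-ah\end{bmatrix}
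\]
and copies of a diagonal entry of $L(0)$. Since $s+s^{-1}=4/a$ and $a^2\le2$, we have
\[
\det L(c)=(a^2-2)h^2\le0,
\]
so $L(c)$ has at most one negative eigenvalue. The second diagonal entry of $L(0)$ is less than $-1+a/2<0$, and so the first is nonnegative. The central matrix thus has at most $n_{m+1}$ negative eigenvalues. Consequently $\cA-a\cP_*$ has at most $n^-=\sum_{k\text{ odd}}n_k$ negative eigenvalues.

The same elimination applied to $\cA$ gives the pivots $(-1)^kS_k$ and $(-1)^kT_k$, and a central matrix with diagonal blocks $I$ and $-I$. So $\cA$ has at least $n^-$ negative eigenvalues. By Sylvester's law of inertia, $\cP_*^{-1}\cA$ has at most $n^-$ eigenvalues below $a$ and at least $n^-$ below $0$. None can lie in $[0,a)$.
\end{proof}

\begin{Remark}
If $\alpha\cP\preceq\cP_*\preceq\beta\cP$ with scalars $0<\alpha\le\beta$, Ostrowski's theorem gives $\alpha a\le|\lambda|\le\beta b$ for the eigenvalues of $\cP^{-1}\cA$.
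\end{Remark}

\section{Optimality of the bounds}\label{sec:opt}

\subsection{A lower bound for all block diagonal preconditioners}
Besides $\kappa$ we consider the quantity
\[
\eta(\cP^{-1}\cA)=\left(\frac{\mu_-^{\LB}\,\mu_+^{\UB}}{\mu_-^{\UB}\,\mu_+^{\LB}}\right)^{1/2}\le\kappa(\cP^{-1}\cA),
\]
formed from the four endpoints of the spectrum. The usual estimate for the relative residual after $k$ steps of {\scshape Minres} is $2((\eta-1)/(\eta+1))^{\lfloor k/2\rfloor}$, once the two intervals have been enlarged to equal length \cite[Sec.~3.1]{Gre}. Enlarging them can only increase $\eta$.

Let $\cK_N$ be the matrix \eqref{A} with scalar blocks $A_0=A_N=1$, $A_k=0$ for $0<k<N$, and $B_k=1$ for all $k$. We test it with vectors whose entries have equal moduli, a device from the theory of optimal scaling \cite{FS,Bau}.

\begin{Theorem}\label{lower}
Let $\cA$ be the direct sum of $\cK_N$, acting on the first coordinate of each block, and a nonsingular symmetric matrix on the remaining coordinates, if there are any. For every block diagonal preconditioner $\cP$,
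\[
\kappa(\cP^{-1}\cA)\ge\kappa_N,\qquad
\eta(\cP^{-1}\cA)\ge\begin{cases}\kappa_N\cos\frac{\pi}{N+1},&N\text{ even},\\ \kappa_N,&N\text{ odd}.\end{cases}
\]
\end{Theorem}

\begin{proof}
For an integer $j$, the sequence \eqref{v} satisfies $v_{N+1}(j\theta)=(-1)^jv_N(j\theta)$. Let $0\le j\le N$ with $j\equiv N\pmod 2$, and write $v(\omega)=(v_k(\omega))_{k=0}^N$. Then $\cK_Nv(\omega)=2\cos(\omega)v(\omega)$ both for $\omega=j\theta$ and for $\omega=\pi-j\theta=(2N+2-j)\theta$. Since $v_k(\pi-\omega)=(-1)^k\sin((k+\frac12)\omega)$, the complex vector $z=v(j\theta)+\mathrm{i}\,v(\pi-j\theta)$ satisfies
\[
|z_k|=1\quad\text{for all }k,\qquad \cK_Nz=2\cos(j\theta)\,\bar z .
\]
Extend $z$ by zeros and put $x=\cP^{1/2}z$. As $z$ has one nonzero entry in each block,
\begin{equation}\label{ratio}
\frac{\|\cQ x\|}{\|x\|}=2\rho\cos(j\theta),\qquad\text{where}\quad\rho^2=\frac{\sum_k(P_k^{-1})_{11}}{\sum_k(P_k)_{11}}
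\end{equation}
does not depend on $j$. The choice $j=N$ gives $\|\cQ^{-1}\|^{-1}\le\rho a$. The choice $j=0$ for even $N$, or $j=1$ for odd $N$, gives $\|\cQ\|\ge\rho b$. This proves the first inequality.

For $j>0$ we also have
\[
x^*\cQ x=z^*\cK_Nz=2\cos(j\theta)\sum_{k=0}^N\cos((2k+1)j\theta)=\cot(j\theta)\sin(j\pi)=0 .
\]
Evaluate the inequalities $(\cQ-\mu_-^{\UB}I)(\cQ-\mu_+^{\LB}I)\succeq0$ and $(\cQ-\mu_-^{\LB}I)(\cQ-\mu_+^{\UB}I)\preceq0$ at $x$. With \eqref{ratio} they give
\[
|\mu_-^{\UB}\mu_+^{\LB}|\le4\rho^2\cos^2(j\theta)\le|\mu_-^{\LB}\mu_+^{\UB}| .
\]
Take $j=N$ on the left. On the right take $j=2$ for even $N$ and $j=1$ for odd $N$.
\end{proof}

\begin{Remark}
Merging the blocks $k$ and $2N-k$ of $\cK_{2N}$ gives a matrix \eqref{A} with $N+1$ blocks and diagonal Schur complements. For this matrix, Theorem~\ref{lower} shows that $\kappa(\cP(\tau)^{-1}\cA)\ge\kappa_{2N}=\csc\frac{\pi}{4N+2}$ for all $\tau$. The weights in Corollary~\ref{half} are therefore optimal in the worst case, even among weights that depend on $\cA$.
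\end{Remark}

\subsection{Singular diagonal blocks}
The matrix $\cP_*$ is not defined if, for example, $A_N$ is singular. We can regularize the diagonal blocks, but the resulting preconditioners need not converge. The following lemma avoids this difficulty.

\begin{Lemma}\label{limit}
Let $\cA_j\to\cA$ be symmetric matrices with a common block partition, with $\cA$ nonsingular. Let $\cP_j$ be block diagonal preconditioners such that all eigenvalues of $\cP_j^{-1}\cA_j$ have modulus in $[a,b]$, where $a>0$. Then for every $\delta>0$ there is a block diagonal preconditioner $\cP$ such that all eigenvalues of $\cP^{-1}\cA$ have modulus in $[a-\delta,b+\delta]$.
\end{Lemma}

\begin{proof}
Write $\cP_j=V_jD_j^{-2}V_j^\top$, with $V_j$ block diagonal and orthogonal, and $D_j=\operatorname{diag}(d_{j,p})_p$ positive. Along a subsequence, $V_j\to V$ and each product $d_{j,p}d_{j,q}$ has a limit $\gamma_{pq}\in[0,\infty]$. Replacing $\cA_j$ by $V_j^\top\cA_jV_j$ and $\cA$ by $V^\top\cA V$, we may assume that $\cP_j=D_j^{-2}$.

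Let $\Omega=\{(p,q):0<\gamma_{pq}<\infty\}$, and let $\Pi(X)$ be obtained from a matrix $X$ by setting its entries outside $\Omega$ to zero. If $(p,q)$, $(p',q)$ and $(p',q')$ lie in $\Omega$, then so does $(p,q')$, because $\gamma_{pq'}=\gamma_{pq}\gamma_{p'q'}/\gamma_{p'q}$. Hence $\Omega$ is a union of rectangles, no two of which share a row or a column. The norm of $\Pi(X)$ is the largest norm of the corresponding submatrices of $X$, so $\|\Pi(X)\|\le\|X\|$.

Put $\cQ_j=D_j\cA_jD_j$ and $\widetilde\cQ_j=D_j\cA D_j$. By hypothesis $\|\cQ_j\|\le b$ and $\|\cQ_j^{-1}\|\le1/a$. If $\gamma_{pq}=\infty$, the boundedness of $\cQ_j$ forces $\cA_{pq}=0$. If $\gamma_{pq}=0$, then $(\widetilde\cQ_j)_{pq}\to0$. If $(p,q)\in\Omega$, then $(\widetilde\cQ_j-\cQ_j)_{pq}\to0$. Since $\cA_j^{-1}\to\cA^{-1}$, the same reasoning applies to the inverses, with $0$ and $\infty$ exchanged. Therefore
\[
\widetilde\cQ_j-\Pi(\cQ_j)\to0,\qquad \widetilde\cQ_j^{-1}-\Pi(\cQ_j^{-1})\to0 .
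\]
It follows that $\limsup\|\widetilde\cQ_j\|\le b$ and $\limsup\|\widetilde\cQ_j^{-1}\|\le1/a$, and we take $\cP=D_j^{-2}$ with $j$ large.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
For every $N\ge1$ and all block sizes $n_0,\dots,n_N\ge1$,
\[
\max_{\cA}\ \inf_{\cP}\ \kappa(\cP^{-1}\cA)=\kappa_N=
\begin{cases}\csc\dfrac{\pi}{2N+2},&N\text{ even},\\[.8em] \cot\dfrac{\pi}{2N+2},&N\text{ odd},\end{cases}
\]
where $\cA$ ranges over the nonsingular matrices \eqref{A} and $\cP$ over the block diagonal preconditioners. If $n_0\ge\dots\ge n_N$, the maximum is attained with $A_0$ SPD and all $B_k$ of full row rank.
\end{Theorem}

\begin{proof}
Replace every $A_k$ by $A_k+I/j$. Theorem~\ref{upper} applies to the resulting matrices $\cA_j$, and Lemma~\ref{limit} gives $\inf_\cP\kappa(\cP^{-1}\cA)\le b/a$.

For the reverse inequality we use Theorem~\ref{lower}. As the second summand we take a matrix \eqref{A} with block sizes $n_k-1$, with $A_k=I$, and with $B_k$ of full rank. It is nonsingular because its Schur complements are SPD.
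\end{proof}

The infimum need not be attained. For $\cA=\left[\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right]$, the value $\kappa_1=1$ would require $\cP^{-1}\cA$ to have zero trace, which is impossible. Table~\ref{tab} compares the three bounds on the condition number.

\begin{table}[h!]
\centering
\begin{tabular}{|l||c|c|c|c|c|c|c|}\hline
$N$&1&2&3&4&5&9&$N\to\infty$\\ \hline\hline
$\cP_D$ \cite{SZ,BMPP}&2.618&4.049&5.411&6.742&8.055&13.23&$\sim4N/\pi$\\
$\cP_H$ (Corollary~\ref{half})&2&3.236&4.494&5.759&7.027&12.11&$\sim4N/\pi$\\
$\cP_*$ (Theorem~\ref{upper})&1&2&2.414&3.236&3.732&6.314&$\sim2N/\pi$\\ \hline
\end{tabular}
\medskip
\caption{Worst-case condition numbers, evaluated from the closed formulas.}\label{tab}
\end{table}

\section{Multiple saddle-point matrices: General coupling graphs}\label{sec:graph}

Let $\mathcal G$ be a finite connected bipartite graph with at least one edge, and give its two vertex classes the signs $\varepsilon_\nu=\pm1$. A symmetric matrix with one block row for each vertex has \emph{pattern $\mathcal G$} if its diagonal blocks are $\varepsilon_\nu A_\nu$ with $A_\nu\succeq0$, and its off-diagonal blocks vanish except on the edges. A path gives \eqref{A}, and a star gives the arrow-shaped matrices of \cite{BB}. Preconditioners now have one block for each vertex.

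\begin{Theorem}\label{graph}
The supremum of $\inf_\cP\kappa(\cP^{-1}\cA)$ over the nonsingular matrices with pattern $\mathcal G$ equals $\kappa_N$ if $\mathcal G$ is a tree of diameter $N$. It is infinite if $\mathcal G$ contains a cycle.
\end{Theorem}

\begin{proof}
Let $\mathcal G$ be a tree. Place $\pm\cK_N$ on a longest path, and uncoupled entries $\varepsilon_\nu$ on the other vertices. Then \eqref{ratio} holds with the sums taken along the path, and the lower bound follows as before.

For the upper bound, Lemma~\ref{limit} lets us assume that all $A_\nu$ are SPD. We group the vertices into levels. If $N=2m$, level $m-j$ consists of the vertices at distance $j$ from the center. If $N=2m+1$, removing the central edge leaves two rooted trees, whose vertices of depth $j$ form the levels $m-j$ and $m+1+j$, respectively. With the levels as blocks, $\cA$ or $-\cA$ has the form \eqref{A}. Corollary~\ref{half}, with $m$ in place of $N$, gives the enclosure $[-b,-a]\cup[a,b]$ in the even case, and Theorem~\ref{upper} gives it in the odd case.

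Each non-central vertex has exactly one neighbor in the next level towards the center. By induction, all the Schur complements used are therefore block diagonal with respect to the vertices. The central levels are single vertices, so the preconditioner has the required form.

Now let $\mathcal G$ contain a cycle, with vertices $k\in\mathbb Z/2r\mathbb Z$ and $r\ge2$. Take scalar blocks, with $A_\nu=\delta>0$ at every vertex, the entry $(-1)^k$ on the edge $\{k,k+1\}$, and zero on all other edges. Then $\operatorname{diag}(\varepsilon_\nu)\cA-\delta I$ is skew-symmetric, so $\cA$ is nonsingular. If $z$ is supported on the cycle, so is $\cA z$, and
\[
(\cA z)_k=\delta\varepsilon_kz_k+(-1)^k(z_{k+1}-z_{k-1}).
\]
These entries have modulus $\delta$ for $z_k=1$, and modulus at least $2\sin(\pi/r)-\delta$ for $z_k=\exp(\mathrm{i}\pi k/r)$. Comparing the two vectors as in \eqref{ratio} gives $\kappa(\cP^{-1}\cA)\ge2\sin(\pi/r)/\delta-1$ for every $\cP$, and we let $\delta\to0$.
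\end{proof}

In particular, the optimal constant for arrow-shaped matrices with three or more diagonal blocks is $2$, whatever their number.

\section{Conclusion}\label{sec:conc}

The best condition number that block diagonal preconditioning can guarantee for \eqref{A} is $\kappa_N$, about half of the value given by the usual Schur complements. The linear growth in $N$ is thus unavoidable, unless one gives up the block diagonal form as in \cite{PP}. For the quantity $\eta$ in the {\scshape Minres} estimate, the bound $\kappa_N$ is optimal when $N$ is odd. When $N$ is even we have shown this only up to the factor $\cos\frac{\pi}{N+1}=1-O(N^{-2})$.

The preconditioner is explicit when the Schur complements in Definition~\ref{Pstar} are SPD. Otherwise its existence rests on the compactness argument of Lemma~\ref{limit}. We have not studied the cost of applying it, which for odd $N$ involves matrix square roots in the two central blocks.

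\end{document}
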